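\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\sig}{\mathcal{L}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Bel}{\mathrm{Bel}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Gthree}{\mathrm{G}_3}
\newcommand{\ITLe}{\mathrm{ITL}^{\mathrm e}}
\newcommand{\ITLp}{\mathrm{ITL}^{\mathrm p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Logics that Characterize Answer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osorio, Navarro and Arrazola characterized the answer sets of finite programs by intuitionistic provability from negated and doubly negated atoms. For finite theories, every proper intermediate logic is known to give the same result. We show that this fails for infinite, first order and temporal theories, and we determine exactly which logics give the right answer sets.

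An intermediate logic characterizes the answer sets of all propositional theories if and only if it is proper and has finite depth. For first order theories with finitely many predicates, the weakest logic that works is intuitionistic logic with Casari's axiom, used with the $\omega$-rule. We give corresponding criteria for infinitary formulas of any cardinality and for temporal theories over finite signatures. The temporal result answers a question of Cabalar et al.\ in the negative. Finally, we identify the forms of clauses for which intuitionistic logic itself remains correct on infinite programs.
\end{abstract}

\section{Introduction}

Answer Set Programming (ASP) began with finite sets of simple rules. Its semantics now covers arbitrary propositional theories, infinitary formulas, first order sentences and temporal specifications. For finite programs this non-monotonic semantics has an explanation in terms of a monotonic logic. Extending a theorem of \citet{Pea99}, \citet{ONA04} proved that $M$ is an answer set of a finite augmented program $\Gamma$ if and only if
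\begin{equation}\label{eq:char}
\Gamma\cup\lnot\widetilde M\cup\lnot\lnot M\ \text{ is consistent and proves every atom of } M
\end{equation}
in intuitionistic logic. Here $\widetilde M$ is the set of atoms outside $M$. They proposed the extension to arbitrary first order theories as a problem. Later they showed that the result holds for all finite propositional theories, and that any proper intermediate logic can be used \citep{ONA05}. Recently \citet{Cab26} obtained a temporal version for logics extending their bounded depth systems $\mathrm{ITL}^{\mathrm{BD}_n}$. They left open what happens for the standard intuitionistic and G\"odel temporal logics.

Call a logic \emph{adequate} if condition \eqref{eq:char}, read in that logic, defines exactly the answer sets. We determine the adequate logics in each of these settings. The answers have a common form:
\begin{quote}\itshape
A logic is adequate if and only if it is sound for here-and-there and validates one explicit test, which depends only on the language.
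\end{quote}

Intuitionistic logic fails each of the tests. Consider the theory with the clauses
\[
(p_n\to p_{n+1})\to p_n\qquad(n\in\Nat).
\]
Its answer set is $M=\set{p_0,p_1,\dots}$. Now imagine an agent who learns the atoms one at a time, in this order, starting with none. The agent knows $p_n\to p_{n+1}$ only after learning both atoms, so all the clauses hold from the start. So do all the formulas $\lnot\lnot p_n$. Yet $p_0$ is not known at the start. Thus \eqref{eq:char} fails in intuitionistic logic, and even in G\"odel--Dummett logic. We prove that this theory is a universal obstruction: a proper logic that derives $p_0$ from it is adequate for every theory of finite formulas. Among the proper intermediate logics, this singles out those of finite depth.

With quantifiers, finite depth no longer suffices. Adding all the propositional axioms of $\Gthree$ to intuitionistic predicate logic does not give an adequate logic. The principle that is needed, and that is enough, is Casari's formula
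\[
\forall x\,\bigl((P(x)\to\forall y\,P(y))\to\forall y\,P(y)\bigr)\to\forall y\,P(y).
\]
We also find the exact condition for infinitary formulas of unrestricted size, and a single axiom that decides adequacy for temporal logics.

No cardinality restriction is made in the results on finitary and on unrestricted infinitary propositional theories. The classification of predicate logics concerns countable Herbrand universes and finitely many predicate symbols. The classification of temporal logics concerns finitely many propositional letters.

Section~\ref{sec:back} fixes the languages and the notion of logic. Section~\ref{sec:char} contains the main theorem, and Section~\ref{sec:fo} its first order and temporal forms. In Section~\ref{sec:app} we apply it to Kripke frames and spaces, and return to intuitionistic logic. Section~\ref{sec:conc} discusses related work. The proofs are collected in the appendix.

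\section{Background}\label{sec:back}

We recall the syntax of infinitary formulas and their answer sets. We then introduce a notion of logic that covers both deductive systems and semantic consequence relations.

\subsection{Propositional Languages}

A \emph{signature} $\sig$ is a set of atoms. Formulas are built from atoms by implication $F\to G$ and by conjunctions $\bigwedge\Phi$ and disjunctions $\bigvee\Phi$ of sets $\Phi$ of formulas. We put $\bot=\bigvee\emptyset$, $\top=\bigwedge\emptyset$ and $\lnot F=F\to\bot$. A \emph{theory} is a set of formulas. We distinguish three languages.
\begin{itemize}
\item In the \emph{finitary} language every $\Phi$ is finite. Theories and signatures may have any cardinality.
\item In the \emph{countable} language every $\Phi$, every theory and every signature is countable.
\item In the \emph{full} language there is no restriction.
\end{itemize}
An \emph{augmented clause} is a finitary formula $B\to A$ in which $A$ and $B$ are built from atoms, $\top$ and $\bot$ by $\land$, $\lor$ and $\lnot$.

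\subsection{Answer Sets}

For $M\subseteq\sig$ we write $M\models F$ for classical truth. An \emph{HT-interpretation} is a pair $(H,M)$ with $H\subseteq M\subseteq\sig$. It satisfies an atom $a$ if $a\in H$, a conjunction if it satisfies every member, and a disjunction if it satisfies some member. It satisfies $F\to G$ if $M\models F\to G$ and, in addition, $(H,M)\models F$ implies $(H,M)\models G$. By induction, $(H,M)\models F$ implies $M\models F$, and the converse holds when $H=M$. This is the logic of here-and-there, also called $\Gthree$.

\begin{definition}
$M$ is an \emph{answer set} of $\Gamma$ if $M\models\Gamma$ and there is no $H\subsetneq M$ with $(H,M)\models\Gamma$.
\end{definition}

This is the definition by equilibrium models \citep{Pea06}. It agrees with the definitions by reducts for augmented programs \citep{LPV01}, for propositional theories \citep{Fer05} and for infinitary formulas \citep{Tru12,HLPV17}.

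\subsection{Intermediate Logics}

We write $\Gamma\vdash\Delta$ when $\Gamma\vdash F$ for every $F\in\Delta$, and $\Gamma,F$ for $\Gamma\cup\set F$.

\begin{definition}
A \emph{logic} for one of the three languages is a relation $\vdash$ between theories and formulas such that:
\begin{enumerate}
\item[(L1)] $\Gamma\vdash\Gamma$; and if $\Gamma\vdash\Delta$ and $\Delta\vdash F$, then $\Gamma\vdash F$.
\item[(L2)] $\Gamma\vdash F\to G$ iff $\Gamma,F\vdash G$.
\item[(L3)] $\Gamma\vdash\bigwedge\Phi$ iff $\Gamma\vdash\Phi$.
\item[(L4)] $\Gamma,\bigvee\Phi\vdash G$ iff $\Gamma,F\vdash G$ for every $F\in\Phi$.
\item[(L5)] If $\Gamma\vdash F$, then $\sigma\Gamma\vdash\sigma F$ for every substitution $\sigma$ of formulas for atoms.
\end{enumerate}
It is \emph{proper} if $\nvdash p\lor\lnot p$. It is \emph{sound} if, whenever $\Gamma\vdash F$, every HT-interpretation satisfying $\Gamma$ satisfies $F$.
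\end{definition}

Conditions (L1)--(L4) give all finitary intuitionistic inferences, which we use without comment. Every intermediate logic, with its usual deducibility relation, is a logic for the finitary language. Intuitionistic deducibility is denoted $\vdash_{\mathrm I}$. We take the standard facts on Kripke models (strong completeness, the finite model property and invariance under bisimulation) from \citet{CZ97}.

A class of complete Heyting algebras also gives a logic: $\Gamma\vdash F$ if, under every valuation, the meet of the values of $\Gamma$ is below the value of $F$. In particular a class of topological spaces gives a logic, through the algebras of open sets. So does a class of Kripke frames (posets), through the algebras of upward closed sets. The two-element chain gives \emph{HT-consequence}, the greatest sound logic.

\subsection{Safe Beliefs}

For $M\subseteq\sig$ put
\[
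\Bel(M)=\set{\lnot a\mid a\in\sig\setminus M}\cup\set{\lnot\lnot a\mid a\in M}.
\]

\begin{definition}
$M$ is \emph{safe} for $\Gamma$ if $\Gamma\cup\Bel(M)\nvdash\bot$ and $\Gamma\cup\Bel(M)\vdash M$. A logic is \emph{adequate} if, for every signature $\sig$ and every theory $\Gamma$ over $\sig$, the safe subsets of $\sig$ are exactly the answer sets of $\Gamma$.
\end{definition}

The HT-interpretations satisfying $\Bel(M)$ are the pairs $(H,M)$. Hence HT-consequence is adequate. The question is how much weaker an adequate logic can be.

\section{Characterization of Answer Sets}\label{sec:char}

The known result for finite theories reads as follows in our terms. We do not assume it; it also follows from Lemmas~\ref{lem:sound} and~\ref{lem:key} below.

\begin{theorem}[\citealp{ONA04,ONA05}]\label{thm:known}
In every proper intermediate logic, the safe sets of a finite theory over a finite signature are its answer sets.
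\end{theorem}

To remove finiteness we consider three rules. The first is the \emph{chain rule} from the introduction:
\begin{equation}\tag{Ch}\label{Ch}
\set{(p_n\to p_{n+1})\to p_n\mid n\in\Nat}\ \vdash\ p_0 .
\end{equation}
The second is the propositional form of Casari's formula. With $C=\bigwedge\set{p_n\mid n\in\Nat}$, it is
\begin{equation}\tag{Cas}\label{Cas}
\set{(p_n\to C)\to C\mid n\in\Nat}\ \vdash\ C .
\end{equation}
The third is a scheme, with one instance for each set $A$ of atoms. With $C=\bigwedge A$, it is
\begin{equation}\tag{Sc}\label{Sc}
\set{\lnot\lnot p\mid p\in A}\ \cup\
\Bigl\{\Bigl(\bigwedge J\land\bigwedge_{p\in A\setminus J}(p\to C)\Bigr)\to C\ \Bigm|\ J\subsetneq A\Bigr\}\ \vdash\ C .
\end{equation}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item A logic for the finitary language is adequate iff it is proper and satisfies \eqref{Ch}.
\item A logic for the countable language is adequate iff it is proper and satisfies \eqref{Cas}.
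\item A logic for the full language is adequate iff it is proper and satisfies \eqref{Sc}.
\end{enumerate}
\end{theorem}

We outline the argument. Each rule is necessary because it is an instance of \eqref{eq:char}. The following lemma accounts for properness, and for one half of adequacy.

\begin{lemma}\label{lem:sound}
Let $\vdash$ be a logic.
\begin{enumerate}
\item If $\vdash$ is sound, then every safe set is an answer set, and $\Gamma\cup\Bel(M)\nvdash\bot$ for every answer set $M$ of $\Gamma$.
\item If $\vdash$ is adequate, then it is sound.
\item $\vdash$ is sound iff it is proper.
\end{enumerate}
\end{lemma}

What remains is to derive the atoms of an answer set. Say that $\vdash$ has the \emph{Casari property} if, for every conjunction $F=\bigwedge\Phi$ of its language,
\[
\set{(G\to F)\to F\mid G\in\Phi}\vdash F .
\]
For finite $\Phi$ this is an intuitionistic inference.

\begin{lemma}\label{lem:key}
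Suppose that $\vdash$ satisfies (L1)--(L4) and has the Casari property. Let $M$ be an answer set of $\Gamma$, and let $C$ be a formula with $M\models C$ and $\Bel(M),C\vdash M$. If $\Gamma\cup\set C$ has countably many subformulas, then $\Gamma\cup\Bel(M)\vdash C$.
\end{lemma}

One may think of $C$ as $\bigwedge M$. If $C$ is not derivable, we extend the theory step by step without making it derivable. In the limit every subformula is derivable, refutable, or equivalent to $C$. These three possibilities define an HT-interpretation $(H,M)$ with $H\ne M$. The Casari property supplies a witness for each conjunction that is left underivable.

This settles the countable language. In the finitary language $\bigwedge M$ need not be a formula, so we approximate it.

\begin{lemma}\label{lem:approx}
Let $\vdash$ be a logic for the finitary language, and let $M$ be an answer set of $\Gamma$. For every finite $X\subseteq M$ there is a finite $Y\subseteq M$ such that
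\[
\Gamma\cup\Bel(M)\vdash\Bigl(\bigwedge X\to\bigwedge Y\Bigr)\to\bigwedge X .
\]
\end{lemma}

Iterating this lemma produces the premises of \eqref{Ch}. In the full language a countable construction is not available. There \eqref{Sc} lets us treat each $H\subsetneq M$ as a separate case.

\begin{corollary}\label{cor:interval}
In each language the adequate logics form an interval. Its least element is the logic generated by the corresponding rule, and its greatest element is HT-consequence.
\end{corollary}

For intermediate logics, deducibility is compact and \eqref{Ch} becomes a familiar condition. Given $n$, let $D_n=\bot$ and $D_i=p_i\lor(p_i\to D_{i+1})$ for $i<n$. Then $D_0$ is the bounded depth axiom $\mathrm{bd}_n$. An intermediate logic has \emph{finite depth} if it contains some $\mathrm{bd}_n$.

\begin{corollary}\label{cor:depth}
An intermediate logic is adequate iff it is proper and has finite depth.
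\end{corollary}

For instance, the G\"odel logics $\mathrm G_k$ with $3\le k<\infty$ are adequate. G\"odel--Dummett logic and all its sublogics are not. The next example shows that countability cannot be dropped from part 2 of Theorem~\ref{thm:main}.

\begin{example}
Let $\mathbb B$ be the Boolean algebra of regular open subsets of $2^{\Nat}$. Add a new least element below $0_{\mathbb B}$. The resulting complete Heyting algebra defines a proper logic, since $p\lor\lnot p$ can take the value $0_{\mathbb B}$.

This logic has the Casari property for conjunctions of every size. Indeed, if all conjuncts take values in $\mathbb B$, the computation is Boolean. Otherwise some conjunct $G$ takes the new least value, and so does $(G\to F)\to F$.

Now let $A=\set{p_n\mid n\in\Nat}$ and give $p_n$ the value $\set{x\mid x_n=1}$. Each $\lnot\lnot p_n$ has value $1$. Singletons have empty interior, so $C$ and all the bodies of the clauses in \eqref{Sc} have value $0_{\mathbb B}$. Thus \eqref{Sc} fails, although its premises are countable formulas over a countable signature.
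\end{example}

\section{First Order and Temporal Theories}\label{sec:fo}

In these two languages the formulas are finite, but they express infinite conjunctions. Each language has its own form of Theorem~\ref{thm:main}.

\subsection{First Order Theories}

A signature now has finitely many predicate symbols and countably many function symbols, including at least one constant. Atoms are ground atoms, and theories are sets of sentences. We read $\forall x\,F(x)$ and $\exists x\,F(x)$ as the conjunction and the disjunction of the ground instances $F(t)$. The resulting answer sets are the Herbrand stable models of \citet{FLL11}; see \citet{Tru12}. Equality and other countable structures can be handled by naming all elements, representing equality and functions by predicates, and listing the true instances of those predicates as facts.

A \emph{predicate logic} $X$ is a set of formulas without equality or function symbols that contains the intuitionistic predicate calculus and is closed under modus ponens, generalization and substitution. An \emph{instance} of $X$ is a sentence obtained from a member of $X$ by substituting formulas for predicate letters and ground terms for free variables. We write $\Gamma\vdash_X F$ if $F$ belongs to the least set of sentences that contains $\Gamma$ and the instances of $X$, and is closed under modus ponens and the \emph{$\omega$-rule}:
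\begin{center}
from $F(t)$ for all ground terms $t$, infer $\forall x\,F(x)$.
\end{center}
We call $X$ adequate if $\vdash_X$ is adequate for all these signatures.

Some infinitary rule is unavoidable. Over an infinite Herbrand universe, consider the facts $P(t)$ for all $t$, and the clause $\forall x\,P(x)\to q$. The answer set $M$ contains $q$, but no finite part of this theory, together with $\Bel(M)$, has $q$ as an HT-consequence.

Let $\mathrm{QG}_3$ be the predicate logic of the two-element chain with constant domains.

\begin{theorem}\label{thm:fo}
A predicate logic $X$ is adequate iff $X\subseteq\mathrm{QG}_3$ and $X$ contains Casari's formula.
\end{theorem}

The least adequate predicate logic is therefore the intuitionistic calculus with Casari's formula, a system studied by \citet{Esa98}. It is a weak extension. Casari's formula holds on every finite Kripke frame with increasing domains, as one sees by looking at a maximal world that does not force $\forall y\,P(y)$. So it adds no propositional theorems and does not yield the constant domain axiom. On the other hand, propositional axioms cannot replace it.

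\begin{example}
Over an infinite Herbrand universe $\set{t_0,t_1,\dots}$, consider the program
\[
\forall x\,\forall y\,(P(x)\lor Q(y)),\qquad
\forall x\,P(x)\to\forall x\,Q(x),\qquad
\forall x\,Q(x)\to\forall x\,P(x).
\]
It has no negation and no embedded implication. Let $M$ be the set of all ground atoms. If $(H,M)$ satisfies the first sentence, then $H$ contains all $P$-atoms or all $Q$-atoms. The other two sentences then give $H=M$. So $M$ is an answer set.

Give $\Nat$ the cofinite topology. This space validates the axiom $p\lor(p\to q)\lor\lnot q$ of $\Gthree$: either $q$ is empty, or $p\to q$ is the cofinite set $(\Nat\setminus p)\cup q$. Interpret $P(t_n)$ as $\Nat\setminus\set{2n}$ and $Q(t_n)$ as $\Nat\setminus\set{2n+1}$. Both $\forall x\,P(x)$ and $\forall x\,Q(x)$ get the value $\emptyset$. The program and $\Bel(M)$ hold everywhere, but $P(t_0)$ does not. Thus $M$ is not safe in intuitionistic predicate logic extended by the propositional axioms of $\Gthree$, even with the $\omega$-rule.
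\end{example}

\subsection{Temporal Theories}

In this subsection every theory uses finitely many propositional \emph{letters}. Formulas are built with the finitary connectives, $\nx$, $\Box$ and $\until$. We put $\Diamond F=\top\until F$. The release operator can be defined as $\Box G\lor(G\until(F\land G))$.

An \emph{expanding model} is a Kripke model with a monotone map $S$ on its worlds \citep{BBDF20}. A world $w$ forces $\nx F$ if $Sw\Vdash F$, and $\Box F$ if $S^kw\Vdash F$ for all $k$. It forces $F\until G$ if, for some $k$, we have $S^kw\Vdash G$ and $S^jw\Vdash F$ for all $j<k$. The model is \emph{persistent} if every $u\ge Sw$ equals $Sv$ for some $v\ge w$. In persistent models $\nx$ commutes with implication. The relations $\ITLe$ and $\ITLp$ are preservation of forcing at each world of each expanding, respectively persistent, model.

The atoms are now the formulas $\nx^ia$, for letters $a$. A pair $(H,M)$ defines a persistent model on $\set{0,1}\times\Nat$, with $(0,i)\le(1,i)$ and $S(x,i)=(x,i+1)$. The letter $a$ holds at $(0,i)$ if $\nx^ia\in H$, and at $(1,i)$ if $\nx^ia\in M$. We write $(H,M),i\models F$ and $M,i\models F$ for forcing at these two worlds, omitting $i$ when it is $0$. Soundness and answer sets are defined as before. The answer sets are the temporal equilibrium models \citep{Agu13}. Safe sets are defined with
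\[
\Bel(M)=\set{\nx^i\lnot a\mid\nx^ia\notin M}\cup\set{\nx^i\lnot\lnot a\mid\nx^ia\in M}.
\]

A \emph{temporal logic} is a relation that contains $\ITLe$ and satisfies (L1), (L2) and (L5), where substitutions act on letters. Put
\[
\theta(F,G)=\Box\lnot\lnot\Box G\ \land\ \Diamond(G\to\Box G)\ \land\ \Box\bigl((\nx F\to\nx G)\to\nx(F\to G)\bigr).
\]

\begin{theorem}\label{thm:temp}
A temporal logic is adequate iff it is sound and proves
\begin{equation}\tag{TC}\label{TC}
\Box\lnot\lnot q\to\bigl((\theta(p,q)\to\Box q)\to\Box q\bigr).
\end{equation}
If the logic contains $\ITLp$, then \eqref{TC} can be replaced by
\begin{equation}\tag{TC$'$}\label{TCp}
\bigl(\Diamond(q\to\Box q)\to\Box q\bigr)\to\Box q .
\end{equation}
\end{theorem}

The theorem requires neither bounded depth nor persistence. The next example answers the question of \citet{Cab26}: safe beliefs are not preserved on passing to $\ITLe$, to $\ITLp$, or to real-valued G\"odel temporal logic.

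\begin{example}\label{ex:temp}
Let $\Gamma=\set{\Box((a\to\nx a)\to a)}$ and $M=\set{\nx^ia\mid i\in\Nat}$. If $\nx^ia\notin H$, then $(H,M),i$ satisfies $a\to\nx a$ but not $a$. So $M$ is an answer set.

Order $\Nat\times\Nat$ by $(k,i)\le(l,i)$ for $k\le l$. Let $S(k,i)=(k,i+1)$, and let $a$ hold at $(k,i)$ iff $i<k$. This model is persistent, and $a\to\nx a$ holds at $(k,i)$ iff $i+1<k$. The world $(0,0)$ therefore forces $\Gamma\cup\Bel(M)$ but not $a$. For real-valued G\"odel semantics, give $a$ the value $1/(i+2)$ at time $i$. Then $\Gamma\cup\Bel(M)$ has value $1$, while $a$ has value $1/2$. Hence $M$ is safe in none of the three logics.
\end{example}

\section{Applications and Consequences}\label{sec:app}

We first translate the main theorem into conditions on semantic structures. We then keep intuitionistic logic fixed and vary the syntax instead.

\subsection{Frames and Spaces}

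A poset is \emph{Noetherian} if it has no infinite strictly ascending chain. A space is \emph{scattered} if each of its nonempty subspaces has an isolated point.

\begin{theorem}\label{thm:frames}
\leavevmode
\begin{enumerate}
\item The logic of a class of $T_0$ spaces is adequate for the full language iff all the spaces are scattered and at least one is not discrete.
\item In each of the three propositional languages, the logic of a class $\mathcal K$ of posets is adequate iff all members of $\mathcal K$ are Noetherian and at least one is not an antichain.
\item The same condition on $\mathcal K$ is necessary and sufficient for the persistent models on $W\times\Nat$, with $W\in\mathcal K$ and $S(v,i)=(v,i+1)$, to be adequate for temporal theories over signatures of any size.
\end{enumerate}
\end{theorem}

In particular, consequence over finite Kripke frames is adequate for all theories. On finite theories of finitary formulas it is just intuitionistic deducibility. So Theorem~\ref{thm:known} extends to infinite theories if intuitionistic logic is understood through its finite models, but not if it is understood through its proofs.

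\subsection{Answer Sets in Intuitionistic Logic}

Let $\sig_F$ be the set of atoms of a finitary formula $F$.

\begin{definition}
$F$ is \emph{tame} if, for all $H\subsetneq M\subseteq\sig_F$ with $(H,M)\not\models F$,
\[
\set F\cup H\cup\Bel(M)\vdash_{\mathrm I}\bigvee(M\setminus H),
\]
where $\Bel(M)$ is taken over $\sig_F$.
\end{definition}

Tameness is a decidable property of a single formula. It is exactly what intuitionistic logic needs.

\begin{theorem}\label{thm:tame}
Let $\mathcal C$ be a class of finitary formulas that contains $p$ and $p\to q$ and is closed under injective renaming of atoms. The intuitionistically safe sets are the answer sets for every theory $\Gamma\subseteq\mathcal C$ iff every formula of $\mathcal C$ is tame. All augmented clauses are tame.
\end{theorem}

Consequently the theorem of \citet{ONA04} holds for augmented programs of any size, including the groundings of programs with function symbols. Admitting any single non-tame form of clause, such as $(p\to q)\to p$, makes it false.

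\section{Conclusions and Related Work}\label{sec:conc}

The characterization \eqref{eq:char} and the notion of safe beliefs are due to \citet{Pea99} and \citet{ONA04,ONA05}. The closest recent work is that of \citet{Cab26}. These papers give sufficient conditions on the logic. We have given necessary and sufficient conditions, in languages where the choice of logic matters. \citet{SU18} relate ASP to intuitionistic provability in a different way, by translating entailment problems into proof search.

Several of our tools are borrowed. Using the goal $C$ in the role of $\bot$ is the idea of the translation of \citet{Fri78}. The stepwise constructions follow the method of \citet{RS50}. The case analysis for the full language is in the style of Kalm\'ar's completeness proof, which \citet{HLT15} adapted to infinitary formulas. Casari's formula and its connection with scatteredness are studied by \citet{Esa98} and \citet{EJP00}. The last conjunct of $\theta$ is the Fischer Servi law for $\nx$; see \citet{BBDF20}. To our knowledge, the role of Casari's formula in ASP has not been observed before.

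Two cases are not classified here: arbitrary predicate logics over infinitely many predicate symbols, and arbitrary temporal logics over infinitely many letters. There the formula $C$ of our proofs is not expressible. Such theories are still covered by Theorem~\ref{thm:main} after translation into infinitary formulas, and temporal ones also by Theorem~\ref{thm:frames}.

\appendix
\section{Appendix: Proofs}

\subsection{Basic Results}

The first two lemmas use only (L1)--(L4).

\begin{lemma}\label{lem:total}
If $M\models F$, then $M\cup\Bel(M)\vdash F$. Otherwise $M\cup\Bel(M)\vdash\lnot F$.
\end{lemma}

\begin{proof}
We use induction on $F$. Atoms are immediate. A true conjunction follows by (L3), and a false disjunction is refuted by (L4). A false conjunction and a true disjunction are each settled by one member. A true implication $A\to B$ follows from $\lnot A$ or from $B$. A false one is refuted by $A$ and $\lnot B$.
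\end{proof}

\begin{lemma}\label{lem:neg}
The Casari property implies $\set{\lnot\lnot G\mid G\in\Phi}\vdash\lnot\lnot\bigwedge\Phi$. It also implies that $\Bel(M)\vdash\lnot\lnot F$ if $M\models F$, and $\Bel(M)\vdash\lnot F$ otherwise.
\end{lemma}

\begin{proof}
Let $K=\bigwedge\Phi$, and assume $\lnot K$ and all the $\lnot\lnot G$. Then $G\to K$ yields $\lnot G$ and hence $\bot$. So $(G\to K)\to K$ follows for each $G\in\Phi$. The Casari property gives $K$, and hence $\bot$. This proves the first claim.

The second claim is proved by the induction of Lemma~\ref{lem:total}, with $\lnot\lnot F$ in place of $F$ for true formulas. The first claim handles true conjunctions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
(1) Let $M$ be safe for $\Gamma$. By Lemma~\ref{lem:total} and consistency, $M\models\Gamma$. If $(H,M)\models\Gamma$, then $(H,M)\models\Gamma\cup\Bel(M)$, and soundness gives $H=M$. So $M$ is an answer set. For any answer set $M$, the pair $(M,M)$ satisfies $\Gamma\cup\Bel(M)$, which is therefore consistent.

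(2) Suppose that $\Delta\vdash F$, that $(H,M)\models\Delta$, and that $(H,M)\not\models F$. Then $M\models\Delta$.

If $M\not\models F$, then $M$ is an answer set of $\Delta\cup M$. But $\Delta\cup M\cup\Bel(M)$ proves both $F$ and $\lnot F$, by Lemma~\ref{lem:total}. This contradicts adequacy.

If $M\models F$, then $H\ne M$. Let $\Gamma=\Delta\cup\set{F\to a\mid a\in M}$. Since $(H,M)\models\Gamma$, the set $M$ is not an answer set of $\Gamma$. However, $\Gamma\vdash M$. Also $M\cup\Bel(M)$ is consistent, because $M$ is an answer set of the theory $M$, and it proves $\Gamma$ by Lemma~\ref{lem:total}. So $M$ is safe for $\Gamma$, again contradicting adequacy.

(3) A sound logic is proper because $(\emptyset,\set p)\not\models p\lor\lnot p$. Conversely, take $\Delta,F,H,M$ as in (2), and put $E=p\lor\lnot p$. Let $\sigma$ send the atoms of $H$ to $\top$, those of $M\setminus H$ to $E$, and the others to $\bot$. Since $\vdash\lnot\lnot E$, induction shows that $\sigma G$ is provably equivalent to $\top$ if $(H,M)\models G$, to $\bot$ if $M\not\models G$, and to $E$ otherwise. Thus $\vdash\sigma\Delta$. By (L5) we get $\vdash\sigma F$, and so $\vdash E$.
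\end{proof}

The proofs of (1) and (2) use only intuitionistic reasoning, (L1) and the conclusion of Lemma~\ref{lem:total}. We will reuse them for first order and temporal logics.

\subsection{Proofs about the characterization of answer sets}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemma~\ref{lem:total},
\begin{equation}\label{eq:Cabove}
\Bel(M)\vdash C\to F\quad\text{whenever } M\models F .
\end{equation}
Suppose that $T_0=\Gamma\cup\Bel(M)$ does not prove $C$. List the subformulas of $\Gamma\cup\set C$ as $F_0,F_1,\dots$, with repetitions if necessary. We define theories $T_0\subseteq T_1\subseteq\cdots$, none of which proves $C$. At stage $n$ write $F=F_n$.

\emph{Case 1: $T_n,F\nvdash C$.} If $F=\bigvee\Phi$, then by (L4) some $G\in\Phi$ satisfies $T_n,G\nvdash C$, and we add this $G$ to $T_n$. If $F$ is not a disjunction, we add $F$.

\emph{Case 2: $T_n\vdash F\to C$.} Then $T_n\nvdash F$. Suppose that $F=\bigwedge\Phi$ and $M\models F$. By the Casari property, some $G\in\Phi$ satisfies $T_n,G\to F\nvdash F$. We add $G\to F$. Then $T_{n+1}\nvdash C$ by \eqref{eq:Cabove}, and $T_{n+1}\vdash G\to C$. For any other $F$ we add nothing.

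Let $\Delta$ be the set of formulas proved by some $T_n$. It is closed under consequences of finitely many members, and $C\notin\Delta$. For each listed formula $F$, the construction gives the following.
\begin{enumerate}
\item[(a)] Exactly one of $F$ and $F\to C$ is in $\Delta$.
\item[(b)] If $F=\bigvee\Phi$ is in $\Delta$, then so is some member of $\Phi$.
\item[(c)] If $F=\bigwedge\Phi$ is true in $M$ and is not in $\Delta$, then some member of $\Phi$ is not in $\Delta$.
\end{enumerate}

Put $H=M\cap\Delta$. We show by induction that a listed formula $F$ is in $\Delta$ iff $(H,M)\models F$. If $M\not\models F$, both sides fail, since $\lnot F\in\Delta$ by Lemma~\ref{lem:neg}. So assume $M\models F$. Atoms are immediate. Disjunctions follow from (b), and conjunctions from (c).

Let $F=A\to B$. If $M\not\models A$, then $\lnot A\in\Delta$ and both sides hold. Otherwise $M\models B$. By induction it suffices to show that $F\in\Delta$ iff $A\notin\Delta$ or $B\in\Delta$. The forward direction is modus ponens, and $B\in\Delta$ clearly gives $F\in\Delta$. If $A\notin\Delta$, then $A\to C\in\Delta$ by (a) and $C\to B\in\Delta$ by \eqref{eq:Cabove}. So again $F\in\Delta$.

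We conclude that $(H,M)\models\Gamma$ and $(H,M)\not\models C$. Since $M\models C$, we have $H\ne M$. This contradicts the choice of $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For finitary $F$, the set $\set{H\subseteq M\mid(H,M)\models F}$ is clopen in the compact space $2^M$. The intersection of these sets over $F\in\Gamma$ is $\set M$, which lies in the open set $\set{H\mid X\subseteq H}$. So there is a finite $\Gamma_0\subseteq\Gamma$ such that $(H,M)\models\Gamma_0$ implies $X\subseteq H$.

Let $\sig_0$ consist of $X$ and the atoms of $\Gamma_0$. Put $Y=M\cap\sig_0$ and $\Gamma_1=\Gamma_0\cup\set{\bigwedge X\to\bigwedge Y}$. Then $Y\models\Gamma_1$. If $(H,Y)\models\Gamma_1$, then $(H,M)\models\Gamma_0$, so $X\subseteq H$, and therefore $H=Y$. Hence $Y$ is an answer set of $\Gamma_1$ over $\sig_0$.

Every logic for the finitary language has the Casari property. Apply Lemma~\ref{lem:key} over $\sig_0$ with $C=\bigwedge Y$. The beliefs of $Y$ over $\sig_0$ are contained in $\Bel(M)$, so $\Gamma_1\cup\Bel(M)\vdash\bigwedge Y$. Since $X\subseteq Y$, the claim follows by (L2).
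\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} An adequate logic is proper by Lemma~\ref{lem:sound}. Let $\Gamma$ be the set of premises of one of the three rules, and let $M=\sig$ be the set of its atoms. Clearly $M\models\Gamma$.

Let $H\subsetneq M$. For \eqref{Ch} and \eqref{Cas}, choose $p_n\notin H$. Then $(H,M)$ satisfies the body of the $n$-th premise but not its head. For \eqref{Sc} the same is true of the clause with $J=H$. So $M$ is an answer set of $\Gamma$.

Moreover $\Gamma\vdash\Bel(M)$. For \eqref{Sc} these formulas are premises. For the other two rules, $\lnot p_n$ yields the body of the $n$-th premise, and hence $p_n$. Adequacy now gives $\Gamma\vdash M$, and the rule follows.

\emph{Sufficiency.} Let the logic be proper and satisfy the relevant rule. By Lemma~\ref{lem:sound} we only have to show that $\Gamma\cup\Bel(M)\vdash M$ for each answer set $M$ of $\Gamma$.

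(1) Given $a\in M$, put $X_0=\set a$ and obtain $X_{n+1}$ from $X_n$ by Lemma~\ref{lem:approx}. Substitute $\bigwedge X_n$ for $p_n$ in \eqref{Ch}. All the premises follow from $\Gamma\cup\Bel(M)$, and hence so does $a$.

(2) By substitution, \eqref{Cas} gives the Casari property. Apply Lemma~\ref{lem:key} with $C=\bigwedge M$.

(3) For a set $A$ of atoms and $C=\bigwedge A$, the formulas $(p\to C)\to C$ with $p\in A$ prove all the premises of \eqref{Sc}. By substitution, the logic has the Casari property. So Lemma~\ref{lem:neg} is available.

Now put $C=\bigwedge M$. For $H\subsetneq M$ let
\[
T_H=\Bel(M)\cup H\cup\set{a\to C\mid a\in M\setminus H}.
\]
We claim that $T_H\vdash F$ if $(H,M)\models F$, and $T_H\vdash F\to C$ otherwise. We use induction on $F$. If $M\not\models F$, then $T_H\vdash\lnot F$ by Lemma~\ref{lem:neg}. So assume $M\models F$. Atoms are immediate, and conjunctions and disjunctions follow by (L3) and (L4).

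Let $F=G\to G'$. If $M\not\models G$, then $(H,M)\models F$ and $T_H\vdash\lnot G$, so $T_H\vdash F$. Otherwise $M\models G'$, and $T_H\vdash C\to G'$ by Lemma~\ref{lem:total}. If $(H,M)\models F$, induction gives $T_H\vdash G'$ or $T_H\vdash G\to C$, and in both cases $T_H\vdash F$. If $(H,M)\not\models F$, induction gives $T_H\vdash G$ and $T_H\vdash G'\to C$, so $T_H\vdash F\to C$. The claim is proved.

Since $(H,M)\not\models\Gamma$, the claim gives $\Gamma\cup T_H\vdash C$ for every $H\subsetneq M$. Thus $\Gamma\cup\Bel(M)$ proves all the premises of \eqref{Sc} for $A=M$. Hence it proves $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
Conditions (L1)--(L5) are closure conditions, so each rule generates a least logic. HT-consequence is adequate and therefore satisfies the rule. By Lemma~\ref{lem:sound}, a logic is proper iff it is contained in HT-consequence. Now apply Theorem~\ref{thm:main}.
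\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
If \eqref{Ch} holds, then by compactness its first $n$ premises prove $p_0$, for some $n$. Substitute $D_i$ for $p_i$, for $i\le n$. Each of these premises becomes an intuitionistic theorem, because $D_i\to D_{i+1}$ implies $p_i\to D_{i+1}$, which implies $D_i$. So $\mathrm{bd}_n$ is a theorem.

Conversely, assume the premises of \eqref{Ch}. We derive $D_i\to p_i$ by downward induction. The case $i=n$ is trivial. If $D_{i+1}\to p_{i+1}$, then $D_i$ gives $p_i\lor(p_i\to p_{i+1})$, and the $i$-th premise gives $p_i$. So $\mathrm{bd}_n$ yields $p_0$.
\end{proof}

\subsection{Proofs about first order and temporal theories}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
The relation $\vdash_X$ satisfies (L1) by definition. For (L2), the set $\set{G\mid\Gamma\vdash_XF\to G}$ contains $\Gamma$, $F$ and the instances of $X$. It is closed under modus ponens, and under the $\omega$-rule by the law $\forall x(F\to G(x))\to(F\to\forall x\,G(x))$. This gives the nontrivial direction of (L2). Conditions (L3) and (L4), with quantifiers read through their ground instances, follow from the $\omega$-rule and the intuitionistic quantifier laws. So Lemmas~\ref{lem:total}, \ref{lem:neg} and~\ref{lem:key}, and parts (1) and (2) of Lemma~\ref{lem:sound}, apply. Here the ground instances of a quantified sentence count as its immediate subformulas.

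Suppose that $X\subseteq\mathrm{QG}_3$ and that $X$ contains Casari's formula. Every HT-interpretation satisfies the instances of $X$, and both rules preserve satisfaction. So $\vdash_X$ is sound. Casari's formula and the $\omega$-rule give the Casari property. Let $C$ be the conjunction, over the finitely many predicate symbols $P$, of
\[
\forall\bar x\,(\lnot\lnot P(\bar x)\to P(\bar x)).
\]
For every $M$ we have $M\models C$ and $\Bel(M),C\vdash_XM$. There are countably many sentences, so Lemmas~\ref{lem:sound} and~\ref{lem:key} give adequacy.

Conversely, let $X$ be adequate. Suppose that some member of $X$ is not in $\mathrm{QG}_3$. Its universal closure then fails in a countable two-world model with constant domain. This follows from the L\"owenheim--Skolem theorem, applied to the classical structure with two copies of each predicate. Taking the elements as constants gives an HT-interpretation that refutes an instance of $X$. This contradicts Lemma~\ref{lem:sound}(2).

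Finally, take the signature with one unary predicate $P$ and infinitely many constants. Let $A$ be the antecedent of Casari's formula. As in the necessity proof for \eqref{Cas}, the set $M$ of all ground atoms is an answer set of $\set A$, and $A\vdash_X\Bel(M)$. Hence $A\vdash_X\forall y\,P(y)$.

Regard the constants as distinct free variables, and let $\Theta$ be the set of sentences $F$ with $A\to F\in X$. It contains $A$ and the instances of $X$, and is closed under modus ponens. It is also closed under the $\omega$-rule: choose a constant $c$ that does not occur in $F(x)$, and generalize on $c$ in $A\to F(c)$. So $\forall y\,P(y)\in\Theta$. That is, $X$ contains Casari's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
Write $\widehat F$ for $\lnot\lnot F\to F$, and note that $\lnot\lnot\widehat F$ is valid. Let $Q_0$ be the conjunction of the formulas $\widehat a$ over the letters of the signature, and let $C=\Box Q_0$. Then $\lnot\lnot Q_0$ is valid too.

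\medskip\noindent\emph{Step 1: worlds that force $C$.}
Let $w$ force $\Bel(M)$ in an expanding model. We claim that
\begin{equation}\label{eq:t1}
\text{if } u\ge S^iw \text{ and } u\Vdash C, \text{ then } u\Vdash F \text{ iff } M,i\models F .
\end{equation}
The set of such pairs $(u,i)$ is closed under increasing $u$ and under $(u,i)\mapsto(Su,i+1)$. For a letter $a$, the world $u$ forces $\widehat a$, and it forces $\lnot\lnot a$ or $\lnot a$ as $M$ prescribes. So \eqref{eq:t1} follows by induction on $F$.

A world forcing $M\cup\Bel(M)$ forces $C$. Hence the conclusion of Lemma~\ref{lem:total} holds in $\ITLe$, and parts (1) and (2) of Lemma~\ref{lem:sound} hold for temporal logics.

\medskip\noindent\emph{Step 2: necessity.}
An adequate logic is sound by Step 1. Let $\Gamma=\set{\theta(p,q)\to\Box q,\ \Box(q\to p)}$, and let $M$ consist of all atoms $\nx^ip$ and $\nx^iq$.

Every $(H,M)$ satisfies $\theta(p,q)$. The first conjunct holds because $M\models\Box q$, and the third holds by persistence. The second is witnessed by any $k$ with $\nx^kq\notin H$, or by $k=0$ if there is none. It follows that $M$ is an answer set of $\Gamma$.

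By adequacy, $\Gamma\cup\Bel(M)\vdash\Box q$, and so $\Gamma,\Box\lnot\lnot q\vdash\Box q$. Substitute $p\lor q$ for $p$. Then $\Box(q\to p)$ becomes valid, and $\theta(p\lor q,q)$ is equivalent to $\theta(p,q)$ in $\ITLe$. By (L2) we obtain \eqref{TC}.

\medskip\noindent\emph{Step 3: sufficiency, choice of worlds.}
Let the logic be sound and prove \eqref{TC}, and let $M$ be an answer set of $\Gamma$. It suffices to show that $M$ follows in $\ITLe$ from $\Gamma\cup\Bel(M)$ and the instances of \eqref{TC} over the signature. Suppose that $w$ forces these premises but not all of $M$. By \eqref{eq:t1}, $w\nVdash C$.

Let $D=\set{v\ge w\mid v\nVdash C}$. Call a formula \emph{dense} if every $v\in D$ has some $v'\ge v$ in $D$ that forces it. Each formula $F\lor(F\to C)$ is dense.

Also, $\theta(F,Q)$ is dense whenever $\lnot\lnot Q$ is valid. To see this, let $v\in D$. If $v\Vdash\Box Q$, then $v$ itself forces $\theta(F,Q)$. Otherwise \eqref{TC} gives some $v'\ge v$ that forces $\theta(F,Q)$ but not $\Box Q$. Since $M\models\Box Q$, \eqref{eq:t1} shows that $v'\in D$.

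There are countably many formulas. Choose $v_0\le v_1\le\cdots$ in $D$ so that every dense formula is forced by some $v_n$, and so that $v_0\Vdash\theta(\top,Q_0)$. Then $v_0\Vdash\Box\lnot\lnot C$. So every world above $S^iv_0$ lies below a world forcing $C$, and \eqref{eq:t1} gives
\begin{equation}\label{eq:t2}
S^iv_0\Vdash\lnot\lnot F \text{ if } M,i\models F,\qquad S^iv_0\Vdash\lnot F \text{ otherwise.}
\end{equation}
Let $\Delta$ be the set of formulas forced by some $v_n$, and put $H=M\cap\Delta$.

\medskip\noindent\emph{Step 4: sufficiency, the HT-interpretation.}
We prove by induction on $F$, for all $i$ at once, that $\nx^iF\in\Delta$ iff $(H,M),i\models F$. If $M,i\not\models F$, both sides fail by \eqref{eq:t2}. So assume $M,i\models F$. Letters are immediate. The cases of $\land$, $\lor$, $\nx$ and $\until$ hold because the $v_n$ form a chain and each witness involves finitely many formulas.

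Let $F=\Box A$. If $\nx^iF\in\Delta$, then $\nx^{i+k}A\in\Delta$ for all $k$. Conversely, assume the latter, and put $B=\nx^iA$. For every $k$ we have $M,k\models B$, so by \eqref{eq:t2} the formulas $B$ and $\widehat B$ are equivalent above $S^kv_0$. Since $\theta(\top,\widehat B)\in\Delta$, there are $n$ and $k$ with $S^kv_n\Vdash\widehat B\to\Box\widehat B$. Increasing $n$, we may assume that $S^jv_n\Vdash B$ for all $j\le k$. Then $S^kv_n\Vdash\Box\widehat B$, and so $v_n\Vdash\Box B$. This says that $\nx^iF\in\Delta$.

Let $F=A\to B$. If $M,i\not\models A$, both sides hold by \eqref{eq:t2}. Otherwise $M,i\models B$, and we must show that $\nx^iF\in\Delta$ iff $\nx^iA\notin\Delta$ or $\nx^iB\in\Delta$. The only nontrivial point is that $\nx^iA\notin\Delta$ implies $\nx^iF\in\Delta$. In that case $\nx^iA\to C\in\Delta$ by density, and $w\Vdash C\to\nx^iB$ by \eqref{eq:t1}. This proves the case $j=0$ of
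\begin{equation}\label{eq:t3}
\nx^j(\nx^{i-j}A\to\nx^{i-j}B)\in\Delta .
\end{equation}
Assume \eqref{eq:t3} for some $j<i$, and put $A'=\nx^{i-j-1}A$ and $B'=\nx^{i-j-1}B$. Choose $v_n$ forcing both the formula in \eqref{eq:t3} and $\theta(A',\widehat{B'})$. Then $S^jv_n\Vdash\nx A'\to\nx\widehat{B'}$, so the third conjunct of $\theta$ gives $S^{j+1}v_n\Vdash A'\to\widehat{B'}$. Since $M,j+1\models B'$, this world forces $\lnot\lnot B'$ by \eqref{eq:t2}. Hence it forces $A'\to B'$, which is \eqref{eq:t3} for $j+1$. For $j=i$ we obtain $\nx^iF\in\Delta$.

The induction is complete. Since $\Gamma\subseteq\Delta$ and $C\notin\Delta$, we have $(H,M)\models\Gamma$ and $(H,M)\not\models C$. As $M\models C$, it follows that $H\ne M$, a contradiction.

\medskip\noindent\emph{Step 5: persistent logics.}
We show that \eqref{TC} and \eqref{TCp} are equivalent in $\ITLp$. Write $E=\Diamond(q\to\Box q)$, and recall that $\nx$ now commutes with $\to$ and $\lnot$.

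Assume \eqref{TC} and $E\to\Box q$. Each $\nx^i\lnot q$ implies $E$, hence $\Box q$, hence $\bot$. So $\Box\lnot\lnot q$ holds. Since $\theta(p,q)$ implies $E$, \eqref{TC} gives $\Box q$. This proves \eqref{TCp}.

Conversely, let $w$ force \eqref{TCp} and $\Box\lnot\lnot q$. Suppose that some $v\ge w$ forces $\lnot\Box q$. If $v'\ge v$ forced $\nx^k(q\to\Box q)$, then some $v''\ge v'$ would force $q,\nx q,\dots,\nx^kq$, and hence $\Box q$. This is impossible. So $v\Vdash\lnot E$, and \eqref{TCp} gives $v\Vdash\Box q$, a contradiction. Thus $w$ forces $\lnot\lnot\Box q$, and by persistence it forces $\Box\lnot\lnot\Box q$. The third conjunct of $\theta$ is valid. So $\theta(p,q)$ is equivalent to $E$ above $w$, and \eqref{TCp} yields $(\theta(p,q)\to\Box q)\to\Box q$.
\end{proof}

\subsection{Proofs about the applications}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
(1) A space validates $p\lor\lnot p$ iff all its open sets are closed. For a $T_0$ space this means that it is discrete. By Theorem~\ref{thm:main}, it remains to show that a $T_0$ space $X$ validates \eqref{Sc} iff it is scattered. We identify formulas with their values.

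Let $X$ be scattered, and let $O$ be the meet of the premises of \eqref{Sc}. If $O\not\subseteq C$, choose an open $N\subseteq O$ with $N\setminus C=\set x$. Put $J=\set{p\in A\mid x\in p}$. Then $N\subseteq p$ for $p\in J$, and $N\cap p\subseteq C$ for $p\in A\setminus J$. If $J=A$, this gives $N\subseteq C$ directly. Otherwise $N$ lies in the body of the clause for $J$, and again $N\subseteq C$. This contradicts $x\notin C$.

Conversely, let $X$ validate \eqref{Sc}. Then its logic has the Casari property. By Lemma~\ref{lem:neg}, the meet $D$ of the sets $V\lor\lnot V$, over all open $V$, is dense. Every open subset of $D$ is closed in $D$. So $D$ is discrete, and its points are isolated in $X$.

If $X$ is not scattered, it has a nonempty closed subspace $K$ without isolated points. Since $K$ misses $D$, the open set $U=X\setminus K$ is dense. Take one atom for each open set containing $U$. Then $C=U$, and all the $\lnot\lnot p$ have value $X$.

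Let $O$ be the body of the clause for $J$. A point of $O\cap K$ belongs to $p$ iff $p\in J$. So any two such points belong to the same sets $V\cup U$, and hence to the same open sets $V$. By $T_0$ they are equal. Since $K$ has no isolated points, $O\cap K$ is empty. Thus all the premises of \eqref{Sc} have value $X$ while $C\ne X$, a contradiction.

(2) The upward closed sets of a poset form a $T_0$ topology, which is discrete iff the poset is an antichain. If the poset is Noetherian, the topology is scattered, since a maximal element of a subset is isolated in it. By (1), the stated condition gives adequacy for the full language, and hence for the other two. A class of antichains gives a logic that is not proper.

Suppose that $w_0<w_1<\cdots$ in some member of $\mathcal K$. Let $p_n$ hold at $v$ iff $v\not\le w_n$. If $v\nVdash p_n$, then $w_{n+1}\ge v$, and $w_{n+1}$ forces $p_n$ but not $p_{n+1}$. So the premises of \eqref{Ch} and all the $\lnot\lnot p_n$ hold everywhere, while $p_0$ fails at $w_0$. These premises form a theory in all three languages, and its answer set is not safe.

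(3) Translate a temporal formula $F$ at time $i$ into an infinitary formula $F^{(i)}$ over the atoms $\nx^ia$. Put $a^{(i)}=\nx^ia$ and $(\nx F)^{(i)}=F^{(i+1)}$. The translation commutes with the propositional connectives, and it expands $\Box$ and $\until$ by their forcing conditions. Then $(v,i)\Vdash F$ in $W\times\Nat$ iff $v\Vdash F^{(i)}$ in $W$. So $F\mapsto F^{(0)}$ preserves consequence, answer sets and $\Bel(M)$, and sufficiency follows from (2).

A class of antichains validates $a\lor\lnot a$, so it is not adequate. Given an ascending chain, use the theory of Example~\ref{ex:temp}, with $a$ true at $(v,i)$ iff $v\not\le w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Suppose that all formulas of $\Gamma$ are tame, and let $M$ be an answer set of $\Gamma$. By Lemma~\ref{lem:sound} we only need $\Gamma\cup\Bel(M)\vdash_{\mathrm I}M$. If this fails, some world $w$ of a Kripke model forces $\Gamma\cup\Bel(M)$, and the set $H$ of atoms forced at $w$ is a proper subset of $M$. Choose $F\in\Gamma$ with $(H,M)\not\models F$. Since $M\models F$, we have $H\cap\sig_F\ne M\cap\sig_F$. By tameness, $w$ forces an atom of $M\setminus H$, a contradiction.

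Conversely, let $F\in\mathcal C$ fail to be tame, with witnesses $H\subsetneq M$. Take a finite Kripke model $K$ whose root $r$ forces $\set F\cup H\cup\Bel(M)$ and no atom of $M\setminus H$. Its maximal worlds force exactly $M$, so $M\models F$. For $a\in M\setminus H$ and $n\in\Nat$ take a new atom $a_n$. Let $F_n$ be $F$ with each such $a$ renamed to $a_n$. Put
\begin{align*}
\Gamma&=H\cup\set{F_n\mid n\in\Nat}\cup\set{a_{n+1}\to b_n\mid a,b\in M\setminus H,\ n\in\Nat},\\
M^*&=H\cup\set{a_n\mid a\in M\setminus H,\ n\in\Nat}.
\end{align*}
Then $\Gamma\subseteq\mathcal C$ and $M^*\models\Gamma$. Suppose that $(H^*,M^*)\models\Gamma$. Then $H\subseteq H^*$. Since $(H,M)\not\models F$, the formula $F_{n+1}$ puts some $a_{n+1}$ in $H^*$, and so every $b_n$ is in $H^*$. This holds for each $n$. Hence $M^*$ is an answer set of $\Gamma$.

Stack copies $K_0,K_1,\dots$ of $K$, with all of $K_m$ below all of $K_{m+1}$. The atoms of $H$ hold everywhere, and atoms outside $M^*$ hold nowhere. The atom $a_n$ is false on $K_m$ for $m<n$, behaves on $K_n$ as $a$ does on $K$, and is true on $K_m$ for $m>n$. Then $\Bel(M^*)$ and the clauses $a_{n+1}\to b_n$ hold everywhere.

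Fix $n$. Relate each world below $K_n$ to $r$, each world of $K_n$ to its original, and each world above $K_n$ to every maximal world of $K$. Up to the renaming, this is a bisimulation for the atoms of $F_n$. So the root of $K_0$ forces $F_n$. This root therefore forces $\Gamma\cup\Bel(M^*)$, but it forces no $a_0$. Thus $M^*$ is not safe.

Finally, let $F=B\to A$ be an augmented clause. Suppose that a world $w$ forces $\set F\cup H\cup\Bel(M)$ and no atom of $M\setminus H$. By Lemma~\ref{lem:neg}, $M\models F$, and $w$ forces a negation iff it is true in $M$. By induction, $w$ and $(H,M)$ agree on all formulas built with $\land$, $\lor$ and $\lnot$, in particular on $A$ and $B$. So $(H,M)\models F$. By Kripke completeness, $F$ is tame.
\end{proof}

\end{document}
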